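\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title{Nevanlinna-Pick Families and Zero-Free Norming Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
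Let $A \subset \C[z_1,\ldots,z_d]$ be a unital subalgebra whose conductor is supported at finitely many points of the unit ball, and let $\fA$ be its weak-$*$ closure in the multiplier algebra of the Drury-Arveson space. Davidson and Shamovich found a Nevanlinna-Pick family for each $M_k(\fA)$, indexed for $k=1$ by the Picard group of $A$. We give a short, self-contained proof of their theorem for all $k$ at once. The factorization theory of the full Fock space is replaced by one singular value decomposition in a slightly perturbed norm. The proof also shows that the kernels of top rank suffice.
\end{abstract}

\maketitle

\section{Introduction}

Given points $\lambda_1,\ldots,\lambda_n$ of the unit disc and scalars $w_1,\ldots,w_n$, Pick \cite{Pick} showed that the positivity of a single matrix decides whether some function in the unit ball of $H^\infty$ sends each $\lambda_i$ to $w_i$. Sarason \cite{Sar} reproved this by duality: an obstruction to interpolation is a linear functional, and factoring the functional produces a vector on which the Pick matrix is negative. On a multiply connected domain, Abrahamse \cite{Abr} found that one has to test the Pick matrices of a whole family of kernels. A collection of kernels that decides every interpolation problem in this way is called a Nevanlinna-Pick family.

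Such families also appear when the interpolating function is constrained. Davidson, Paulsen, Raghupathi and Singh \cite{DPRS} treated the constraint $f'(0)=0$, Raghupathi \cite{Rag} the algebras $\C + BH^\infty$ with $B$ a Blaschke product, and Ball, Bolotnikov and ter Horst \cite{BBtH} the matrix version of \cite{DPRS}. Davidson and Hamilton \cite{DH} produced a family, indexed by cyclic vectors, for each unital weak-$*$ closed algebra of multipliers of the Drury-Arveson space.

Davidson and Shamovich \cite[Theorems 3.7 and 4.5]{DS} described the parameters when the algebra $\fA$ is generated by the coordinate ring $A$ of a rational variety with isolated singularities. They obtained $\Pic(A)$ for scalar data, and certain orbits of matrices of ranks $1,\ldots,k$ for $k\times k$ data. Their proof rests on property $\mathbb{A}_1(1)$ with a cyclic factor \cite{AP, DH}. To get this, one lifts a functional to the non-commutative analytic Toeplitz algebra, factors it there, and applies the Beurling theorem for the full Fock space \cite{DP99}. The related factorizations in \cite{JM, AHMR} also pass through the Fock space.

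In this note we prove the Davidson-Shamovich theorem by linear algebra. The problem involves only finitely many Taylor coefficients, so an obstruction is a functional on a space of matrices. Its singular value decomposition is already a factorization. The trouble is that there may be too many singular vectors, and that they may vanish at the nodes or over the singular points. Both defects disappear if we first perturb the norm by giving the homogeneous components strictly increasing weights. The singular vectors are then linearly independent \emph{at every point of the ball}, and so there are at most $k$ of them. To our knowledge this use of weights is new. The duality scheme is Sarason's, the spaces are those of \cite{DS}, and the other ingredients are credited where they occur. No interpolation, lifting or invariant subspace theorem is assumed.

Section \ref{sec:conductor} describes the kernels and their parameters. Section \ref{sec:compress} contains the finite-dimensional analysis, whose main point is Lemma \ref{lem:zero_free}. In Section \ref{sec:families} we state and prove the theorem, with the supplement that the ranks below $k$ can be discarded.

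\section{The Conductor and the Parameter Space} \label{sec:conductor}

Let $\cP = \C[z_1,\ldots,z_d]$. Let $H$ be the Drury-Arveson space, that is, the space of holomorphic functions on the open unit ball $\B_d$ with kernel $\kappa_w(z) = (1-\langle z,w\rangle)^{-1}$, and let $\cM$ be its multiplier algebra. The polynomials are dense in $H$ and, by taking Fej\'er means, weak-$*$ dense in $\cM$. We regard the space $M_{k,s}(H)$ of $k\times s$ matrices as an orthogonal sum of $ks$ copies of $H$.

Let $\fa \subset \cP$ be an ideal whose zero set $V(\fa)$ is a finite subset of $\B_d$. By the Nullstellensatz, $\cP/\fa$ is finite-dimensional, and the class of a polynomial depends only on its Taylor coefficients up to a fixed order at the points of $V(\fa)$. Matching these coefficients by a polynomial, we extend the quotient map to a homomorphism
\[
\pi_\fa \colon \operatorname{Hol}(\B_d) \to \cP/\fa ,
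\]
which we apply to matrices entrywise. It is bounded on $H$, and hence weak-$*$ continuous on $\cM$. A square matrix over $\cP/\fa$ is invertible exactly when its values on $V(\fa)$ are invertible.

\begin{lem} \label{lem:closure}
The kernel of $\pi_\fa$ in $H$ is the closure of $\fa$. Its kernel in $\cM$ is the weak-$*$ closure of $\fa$.
\end{lem}

\begin{proof}
Both kernels are closed and contain $\fa$. Let $\sigma \colon \cP/\fa \to \cP$ be a linear section. If $\pi_\fa(f)=0$ and polynomials $p_\nu$ converge to $f$, then so do the elements $p_\nu - \sigma\pi_\fa(p_\nu)$ of $\fa$.
\end{proof}

Fix a unital subalgebra $A \subset \cP$ with weak-$*$ closure $\fA \subset \cM$. Its conductor $\fc = \{p \in \cP \mid p\cP \subset A\}$ is an ideal of $\cP$ contained in $A$. \emph{We assume throughout that $V(\fc)$ is a finite subset of $\B_d$.} This is the standing assumption on the coordinate rings in \cite[Sections 3 and 4]{DS}, and we need nothing else about them.

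\begin{dfn}
For $1 \le s \le k$, let $\cQ_s$ be the set of $Z \in M_{k,s}(\cP/\fc)$ that have rank $s$ at each point of $V(\fc)$. Thus $\cQ_k = \GL_k(\cP/\fc)$. For $Z \in \cQ_s$, put
\[
\cH_Z = \{ h \in M_{k,s}(H) \mid \pi_\fc(h) \in M_k(A/\fc)\, Z \}.
\]
The same condition is imposed on each row, so $\cH_Z = \C^k \otimes L_Z$ for a closed subspace $L_Z \subset H^s$. We write $K^Z$ for the $M_s$-valued reproducing kernel of $L_Z$.
\end{dfn}

Up to transposition, these are the spaces of \cite[Section 4]{DS}. Clearly $\cH_Z$ depends only on the orbit $\GL_k(A/\fc)Z$. For $s=k$ it also determines the orbit, since $\cH_Z = \cH_{Z'}$ puts both $Z'Z^{-1}$ and its inverse in $M_k(A/\fc)$.

The next two lemmas serve only to describe the family in the terms of \cite{DS}, where the kernels come from cyclic modules and the scalar parameters are line bundles.

\begin{lem} \label{lem:cyclic}
Each $\cH_Z$ equals $\overline{M_k(\fA)X}$ for some $M_k(\cM)$-cyclic vector $X \in M_{k,s}(H)$.
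\end{lem}

\begin{proof}
By Lagrange interpolation on $V(\fc)$, we can append $k-s$ columns to $Z$ to make it invertible. An invertible element of a finite-dimensional complex algebra has a logarithm, so the resulting matrix is $\pi_\fc(e^B)$ for some $B \in M_k(\cP)$. Let $X$ consist of the first $s$ columns of $e^B$, and $X^-$ of the first $s$ rows of $e^{-B}$. These are multipliers, $\pi_\fc(X) = Z$, and $h = (hX^-)X$ for all $h \in M_{k,s}(H)$. Approximating $hX^-$ by polynomials shows that $X$ is cyclic. If $\pi_\fc(h)=0$, the approximants can be taken in $M_k(\fc)$, by Lemma \ref{lem:closure}. Hence $\overline{M_k(\fA)X}$ contains all such $h$. Its image under $\pi_\fc$ is $M_k(A/\fc)Z$, so it equals $\cH_Z$.
\end{proof}

The second lemma is an instance of the Mayer-Vietoris sequence of a conductor square (see \cite{Mil, DS}). We derive it from three textbook facts: the Picard group of a domain is the group of invertible fractional ideals modulo principal ones, it is trivial for $\cP$, and invertible modules over an Artinian ring are free.

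\begin{lem} \label{lem:picard}
The map $u \mapsto N_u = Au + \fc$ induces an isomorphism $(\cP/\fc)^\times/(A/\fc)^\times \cong \Pic(A)$.
\end{lem}

\begin{proof}
Since $\fc \neq 0$, the rings $A$ and $\cP$ have the same fraction field. Let $u,v \in \cP$ be units modulo $\fc$. From $u\cP + \fc = \cP$ we get $u\fc + \fc^2 = \fc$, and so $N_uN_v = N_{uv}$. As $N_1 = A$, we have a homomorphism $(\cP/\fc)^\times \to \Pic(A)$. If $N_u = Ap$, then $p\cP = N_u\cP = \cP$ and $p$ is constant. Thus $N_u$ is principal exactly when $N_u = A$, that is, when $u \in (A/\fc)^\times$.

Let $N$ be an invertible fractional ideal of $A$. Then $N\cP$ is principal, and after rescaling $N\cP = \cP$. Hence $\fc = N\fc \subset N \subset \cP$. The invertible $A/\fc$-module $N/N\fc$ has a single generator $u$. Therefore $N = Au + \fc$ and $u\cP + \fc = \cP$.
\end{proof}

\section{Finite-Dimensional Compressions} \label{sec:compress}

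Fix an ideal $\fa$ as in Section \ref{sec:conductor}, and write $f \equiv g$ when $\pi_\fa(f) = \pi_\fa(g)$. Let $\cK = H \ominus \overline{\fa}$. This space is finite-dimensional and invariant under the adjoints of multipliers, and two elements of $H$ are congruent exactly when their difference is orthogonal to $\cK$. For $F \in M_k(\cP)$, set
\[
T_F = M_F^*|_{\cK^k}.
\]
Let $S_j$ be multiplication by $z_j$. Testing on kernel functions shows that $I - \sum_j S_jS_j^*$ is the projection onto the constants. With $|\cdot|$ the Euclidean norm, this says that
\begin{equation} \label{eq:basic}
\|h\|^2 - \sum_{j=1}^d \|S_j^*h\|^2 = |h(0)|^2 \qquad (h \in H^k).
\end{equation}

The first lemma is a known case of commutant lifting \cite{Sar, DP98, AP, BTV}. We include the usual lurking isometry proof (compare \cite{BTV, AM}).

\begin{lem} \label{lem:lift}
If $\|T_F\| \le 1$, then $F \equiv \Phi$ for some $\Phi \in M_k(\cM)$ with $\|\Phi\| \le 1$.
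\end{lem}

\begin{proof}
For $\Gamma \in M_{k,m}(H)$, let $\Gamma^\dagger \colon H^k \to \C^m$ be the adjoint of $v \mapsto \Gamma v$. The form $\|h\|^2 - \|M_F^*h\|^2$ is non-negative on $\cK^k$, so there it equals $|\Gamma^\dagger h|^2$ for some $m$ and $\Gamma$. Subtracting \eqref{eq:basic} for $M_F^*h$ from \eqref{eq:basic} for $h$ gives
\[
|\Gamma^\dagger h|^2 + |F^\dagger h|^2 = \sum_j |(z_j\Gamma)^\dagger h|^2 + |I_k^\dagger h|^2 \qquad (h \in \cK^k).
\]
Put $\Delta(z) = [z_1I_m \ \cdots \ z_dI_m]$. By this identity, there is a contractive scalar matrix $U$ such that $[\Gamma \ \ F]^\dagger = U^*[\Gamma\Delta \ \ I_k]^\dagger$ on $\cK^k$. In block form,
\[
\Gamma \equiv \Gamma\Delta U_{11} + U_{21}, \qquad F \equiv \Gamma\Delta U_{12} + U_{22}.
\]
Since $\|\Delta(z)\| = |z|$, the functions $\Theta = U_{21}(I - \Delta U_{11})^{-1}$ and $\Phi = \Theta\Delta U_{12} + U_{22}$ are holomorphic on $\B_d$. As $\pi_\fa$ is a homomorphism, $\Theta \equiv \Gamma$ and $\Phi \equiv F$. Moreover $[\Theta \ \ \Phi] = RU$ with $R = [\Theta\Delta \ \ I_k]$, and hence
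\[
\frac{I - \Phi(z)\Phi(w)^*}{1 - \langle z,w\rangle} = \Theta(z)\Theta(w)^* + \frac{R(z)(I - UU^*)R(w)^*}{1 - \langle z,w\rangle}.
\]
This kernel is positive, so $\Phi$ is a contractive multiplier.
\end{proof}

We now perturb the norm. Given a bounded sequence $1 \le \omega_0 < \omega_1 < \cdots$, put
\[
\|h\|_\omega^2 = \sum_{r \ge 0} \omega_r \|h_r\|^2,
\]
where $h = \sum_r h_r$ is the homogeneous expansion of $h \in H^k$. Each $S_j^*$ lowers the degree by one. Applying \eqref{eq:basic} to each $h_r$, we obtain the \emph{strict} inequality
\begin{equation} \label{eq:strict}
\sum_j \|S_j^*h\|_\omega^2 = \sum_{r \ge 1} \omega_{r-1}\|h_r\|^2 < \|h\|_\omega^2 \qquad (h \ne 0).
\end{equation}
Let $\|T\|_\omega$ denote the norm of $T$ as an operator from $(\cK^k, \|\cdot\|_\omega)$ to $(\cK^k, \|\cdot\|)$. We call $y \in \cK^k$ a \emph{norming vector} of $T$ if $\|Ty\| = \|T\|_\omega\|y\|_\omega$.

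\begin{lem} \label{lem:zero_free}
Suppose that $T_F \ne 0$. The norming vectors of $T_F$ form a subspace. If $y \ne 0$ is one of them, then the $\C^k$-valued function $T_Fy$ has no zero in $\B_d$.
\end{lem}

\begin{proof}
Let $t = \|T_F\|_\omega$. The form $q(h) = t^2\|h\|_\omega^2 - \|T_Fh\|^2$ is non-negative on $\cK^k$, and the norming vectors make up its null space. Since $T_F$ commutes with each $S_j^*$, \eqref{eq:strict} and \eqref{eq:basic} give
\begin{equation} \label{eq:stein}
|(T_Fh)(0)|^2 > \sum_j q(S_j^*h) - q(h) \qquad (0 \ne h \in \cK^k).
\end{equation}
Fix $\zeta \in \B_d$ and let $D = \sum_j \zeta_jS_j^*$, so that $\|D\| \le |\zeta| < 1$. Take $h = (I-D)^{-1}y$, a non-zero vector of $\cK^k$. Because $(I - D^*)^{-1}1 = \kappa_\zeta$, we have
\[
(T_Fh)(0) = \big((I-D)^{-1}T_Fy\big)(0) = (T_Fy)(\zeta).
\]
On the other hand, $h = y + Dh$ and $y$ is a null vector of $q$. By the Cauchy-Schwarz inequality,
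\[
q(h) = q\Big(\sum_j \zeta_jS_j^*h\Big) \le \sum_j q(S_j^*h).
\]
Now \eqref{eq:stein} shows that $(T_Fy)(\zeta) \ne 0$.
\end{proof}

\begin{rem}
The argument is modelled on Stein's way of locating the eigenvalues of a matrix in the disc \cite{Ste}. The lemma fails for constant weights, since every vector is then norming for $F = I_k$.
\end{rem}

The following proposition takes the place of property $\mathbb{A}_1(1)$. Its proof starts from the standard dual description of a best approximation \cite{Sin}.

\begin{prop} \label{prop:witness}
Let $\cS \subset M_k(\cP)$ be a non-empty affine subspace with $\|T_G\| > 1$ for all $G \in \cS$. Then there are $X \in M_k(H)$ and $Y \in M_k(\cK)$ such that $\pi_\fa(X)$ is invertible and
\[
|\langle Y, GX\rangle| > \|X\|\,\|Y\| \quad\text{for all } G \in \cS.
\]
\end{prop}

\begin{proof}
The set $\cT = \{T_G \mid G \in \cS\}$ is a finite-dimensional affine space, so every norm attains its minimum on $\cT$. Let $\tau = \min_{\cT}\|T\| > 1$ and choose the weights $\omega_r$ in $[1,\tau]$. Then
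\[
t = \min_{\cT} \|T\|_\omega \ge \sqrt{\tau} > 1.
\]
Let $T_F$ attain this minimum. By the Hahn-Banach theorem, some linear functional $\varphi$ of norm one on $(B(\cK^k), \|\cdot\|_\omega)$ is identically $t$ on $\cT$. The dual of the operator norm is the trace norm, so the singular value decomposition gives
\[
\varphi(T) = \sum_{l=1}^s \langle Ty_l, x_l\rangle, \qquad \|y_l\|_\omega = \|x_l\|, \qquad \sum_{l=1}^s \|x_l\|^2 = 1,
\]
where $x_l, y_l \in \cK^k$ and the $x_l$ are non-zero and pairwise orthogonal. Equality holds throughout
\[
t = \varphi(T_F) \le \sum_l \|T_Fy_l\|\,\|x_l\| \le t\sum_l \|x_l\|^2 = t.
\]
Hence each $y_l$ is norming for $T_F$, and $T_Fy_l = tx_l$. A non-trivial linear combination of the $x_l$ is therefore the image of a non-zero norming vector, and by Lemma \ref{lem:zero_free} it has no zero. In other words, $x_1(\zeta),\ldots,x_s(\zeta) \in \C^k$ are linearly independent for every $\zeta \in \B_d$. In particular $s \le k$.

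By Lagrange interpolation, choose $x_{s+1},\ldots,x_k \in \cP^k$ whose values complete these vectors to a basis at each point of $V(\fa)$. For $\delta > 0$, put
\[
X = [x_1 \ \cdots \ x_s \ \ \delta x_{s+1} \ \cdots \ \delta x_k], \qquad Y = [y_1 \ \cdots \ y_s \ \ 0 \ \cdots \ 0].
\]
Then $\pi_\fa(X)$ is invertible, and $\langle Y, GX\rangle = \varphi(T_G) = t$ for all $G \in \cS$. Finally, $\|Y\| \le 1$ because $\omega_r \ge 1$, and $\|X\| < t$ when $\delta$ is small.
\end{proof}

\section{Nevanlinna-Pick Families --- Scalar and Matrix Data} \label{sec:families}

\begin{thm} \label{thm:main}
Let $A \subset \cP$ be a unital subalgebra with conductor $\fc$, such that $V(\fc)$ is a finite subset of $\B_d$, and let $\fA$ be its weak-$*$ closure. Let $\lambda_1,\ldots,\lambda_n \in \B_d$ be separated by $\fA$, and let $W_1,\ldots,W_n \in M_k$. The following are equivalent.
\begin{enumerate}
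\item There is $\Phi \in M_k(\fA)$ with $\|\Phi\| \le 1$ and $\Phi(\lambda_i) = W_i$ for all $i$.
\item For all $1 \le s \le k$ and $Z \in \cQ_s$, the Pick matrix
\[
P_Z = \big[(I_k - W_iW_j^*) \otimes K^Z(\lambda_i,\lambda_j)\big]_{i,j=1}^n
\]
is positive semi-definite.
\item $P_Z$ is positive semi-definite for all $Z \in \GL_k(\cP/\fc)$.
\end{enumerate}
Thus the kernels of the cyclic modules $\cH_Z$ form a Nevanlinna-Pick family for $M_k(\fA)$ with parameter space $\bigsqcup_{s \le k} \GL_k(A/\fc)\backslash\cQ_s$, and the part with $s=k$ is already such a family. For $k=1$ the parameter space is $\Pic(A)$.
\end{thm}

\begin{proof}
Define $E \colon \cH_Z \to (M_{k,s})^n$ by $Eh = (h(\lambda_i))_i$, and let $W$ act on $(M_{k,s})^n$ by multiplying the $i$-th entry on the left by $W_i$. Then
\[
P_Z = EE^* - WEE^*W^*.
\]
By Douglas's lemma \cite{Dou}, $P_Z \ge 0$ if and only if $WE = EC$ for some contraction $C$ on $\cH_Z$.

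Assume (1). By continuity $\pi_\fc(\fA) = A/\fc$, so $\Phi\cH_Z \subset \cH_Z$ and we may take $C$ to be multiplication by $\Phi$. This proves (2), which contains (3).

Assume (3). We apply Section \ref{sec:compress} to
\[
\fa = \{p \in \fc \mid p(\lambda_i) = 0 \text{ for all } i\}, \qquad \cS = \{G \in M_k(A) \mid G(\lambda_i) = W_i \text{ for all } i\}.
\]
Here $V(\fa) = V(\fc) \cup \{\lambda_1,\ldots,\lambda_n\}$. The algebra $A$ separates the $\lambda_i$ because $\fA$ does, so $\cS$ is non-empty.

Suppose that $\|T_G\| > 1$ for all $G \in \cS$, and take $X$ and $Y$ from Proposition \ref{prop:witness}. Then $Z = \pi_\fc(X)$ is invertible and $X \in \cH_Z$. Let $C$ be the contraction provided by $P_Z \ge 0$. The vector $g = CX \in \cH_Z$ satisfies
\[
\|g\| \le \|X\|, \qquad g(\lambda_i) = W_iX(\lambda_i).
\]
Since $\pi_\fa(X)$ is invertible, there is $G \in M_k(\cP)$ with $GX \equiv g$. Evaluating at $\lambda_i$ gives $G(\lambda_i) = W_i$. Reducing modulo $\fc$ gives $\pi_\fc(G) = \pi_\fc(g)Z^{-1} \in M_k(A/\fc)$, and so $G \in M_k(A)$. Thus $G \in \cS$. But the entries of $Y$ lie in $\cK$, whence
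\[
|\langle Y, GX\rangle| = |\langle Y, g\rangle| \le \|X\|\,\|Y\|,
\]
a contradiction.

Therefore $\|T_F\| \le 1$ for some $F \in \cS$, and Lemma \ref{lem:lift} gives a contractive multiplier $\Phi \equiv F$. It takes the value $W_i$ at $\lambda_i$. By Lemma \ref{lem:closure}, the entries of $\Phi - F$ lie in the weak-$*$ closure of $\fa \subset A$. Hence $\Phi \in M_k(\fA)$, which proves (1).

The closing assertions follow from Lemmas \ref{lem:cyclic} and \ref{lem:picard}.
\end{proof}

\begin{rem}
The case $k=1$ is \cite[Theorem 3.7]{DS}. By Lemma \ref{lem:closure}, the space attached to the line bundle $N_u$ is simply its closure in $H$. The equivalence of (1) and (2) for general $k$ is \cite[Theorem 4.5]{DS}. The union there is printed over $s<k$, which would be empty for $k=1$; Proposition 4.1 and Remark 4.6 of that paper show that $s \le k$ is meant.
\end{rem}

\begin{example}
Let $A = \C[z^2,z^3]$, so that $\fA = \{f \in H^\infty \mid f'(0) = 0\}$, $\fc = (z^2)$ and $A/\fc = \C$. Each orbit in $\cQ_k$ contains exactly one matrix $Z = I + zB^T$ with $B \in M_k$. Written as columns, the elements of $L_Z$ are the $h \in H^k$ with $h'(0) = Bh(0)$. Hence the kernels
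\[
K^Z(z,w) = (I + zB)(I + B^*B)^{-1}(I + wB)^* + \frac{z^2\bar w^2}{1 - z\bar w}\,I, \qquad B \in M_k,
\]
form a Nevanlinna-Pick family for $M_k(\fA)$. The parameters fill one affine chart of one of the Grassmannians used in \cite{BBtH}.
\end{example}

\end{document}
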